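\documentclass[notitlepage,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[1]
\newcommand{\Mp}{M_{\rm Pl}}
\newcommand{\PR}{\mathcal{P}_{\mathcal{R}}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}
\title{Primordial perturbations from hyperinflation with a time-dependent turn rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the curvature power spectrum of hyperinflation, and of two-field inflation in general, when the turn rate is arbitrarily large and depends on time. The closed-form spectra found recently assume constant parameters, which in hyperinflation restricts the potential to be exponential. We first derive an exact duality that relates the spectra of two time-dependent backgrounds at every wavenumber. By iterating it, we obtain the linear response of the spectrum to any modulation of the expansion history, turn rate and entropy mass, as a convergent series valid to all orders in the mixing. This gives the amplitude to next-to-leading order and the spectral index to second order in the slow-varying parameters. For hyperinflation the formulae cover general slowly varying backgrounds, as well as small features of any frequency in the potential. At large turn rate $h$, the dominant correction is enhanced by $h\ln h$ and cannot be inferred from the constant-parameter spectrum.
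\end{abstract}

\maketitle

\section{Introduction}

When inflation is driven by more than one scalar field, the background trajectory need not be a geodesic of the field-space. Its bending couples the curvature perturbation to the entropy perturbation \cite{Gordon,GNvT}, and a rapid turn can amplify the former by orders of magnitude \cite{Cremonini}. A simple realization is hyperinflation \cite{Brown}, in which angular momentum in a hyperbolic field-space supports inflation on a steep potential. Mizuno and Mukohyama \cite{MM} expressed its power spectrum as
\begin{equation}
\PR\simeq\frac{H^2}{8\pi^2\Mp^2\epsilon}\,\frac{h^2+9}{h^2}\,e^{2p+2qh}\,,\qquad p=0.395\,,\quad q=0.924\,,
\label{fit}
\end{equation}
where $h$ is, at leading order, the turn rate in Hubble units. The exponential is a fit to numerical solutions with constant $h\geq3$ in de Sitter space, and the tilt was obtained by differentiating it.

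The problem with constant parameters has since been solved. The attractors were studied in Refs.~\cite{BM,CRS} and confronted with data in Ref.~\cite{Bounakis}. The exponent at large turn rate was derived by the WKB method in Ref.~\cite{BFM}. Huenupi, Mu\~noz, Palma and Sypsas \cite{HMPS} found the exact spectrum in the de Sitter limit, which led to results for bispectra \cite{bispectra} and for unequal sound speeds \cite{HPS}. Most recently, Putti and Roest \cite{PuttiRoest} obtained the exact spectrum for any constant $\epsilon$, turn rate and entropy mass. They also noted that a time-dependent turn gives separable equations if the entropy mass is tuned to one particular function of time.

In hyperinflation, however, the parameters are constant only for an exponential potential. For other potentials one inserts instantaneous values into a formula derived for constant ones. The resulting error can be sizable, because the amplification is exponential in $h$ and takes place well before horizon crossing. In single-field inflation such errors are removed by the Stewart--Lyth correction \cite{SL} and by the general slow-roll formula \cite{Stewart}. The multi-field slow-roll expansion \cite{GS} assumes a slow turn, and the corresponding calculation at strong mixing was left open in Ref.~\cite{HMPS}.

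In this paper we carry it out. Our tool is a duality between backgrounds with general time dependence, Eq.~(\ref{duality}). For constant parameters it reduces to the index-shifting maps of Ref.~\cite{PuttiRoest}, which are known in supersymmetric quantum mechanics as the dual shape invariance of a matrix Coulomb potential \cite{NK}. One of its two steps is the single-field duality of Wands \cite{Wands}. The new results are the time-dependent duality, the response formula (\ref{response}), the next-to-leading-order spectrum (\ref{general}), and their application to hyperinflation.

We describe the background in Sec.~\ref{sec:bg}. In Sec.~\ref{sec:pert} we derive the duality and its consequences for general two-field models, and in Sec.~\ref{sec:hyper} we specialize to hyperinflation. We conclude in Sec.~\ref{sec:concl}. Appendix~\ref{app:rem} proves an estimate used in Sec.~\ref{sec:pert}, and Appendix~\ref{app:check} contains two independent checks.

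\section{Model and Background Dynamics}
\label{sec:bg}

\subsection{Model}

The action is \cite{Brown}
\begin{equation}
S=\int d^4x\sqrt{-g}\left[\frac{\Mp^2}{2}R-\frac12(\nabla\phi)^2-\frac{L^2}{2}\sinh^2\frac{\phi}{L}\,(\nabla\chi)^2-V(\phi)\right].
\end{equation}
As in Ref.~\cite{MM}, we take $\phi\gg L$ and replace $\sinh(\phi/L)$ by $e^{\phi/L}/2$. With $N=\ln a$, we define
\begin{equation}
v\equiv-\frac{\dot\phi}{LH}\,,\qquad h\equiv\frac{e^{\phi/L}\dot\chi}{2H}\,,\qquad
\Sigma\equiv v^2+h^2\,,\qquad\kappa\equiv\frac{d\ln h}{dN}\,,\qquad\eta\equiv\frac{d\ln\epsilon}{dN}\,,
\end{equation}
where $\epsilon\equiv-\dot H/H^2=L^2\Sigma/(2\Mp^2)$. Conservation of the angular momentum, which is proportional to $a^3e^{\phi/L}Hh$, and the radial equation of motion give
\begin{equation}
v=3-\epsilon+\kappa\,,\qquad U\equiv\frac{V_{,\phi}}{LH^2}=h^2+(3-\epsilon)v+v_{,N}\,.
\label{bg}
\end{equation}

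The perturbations depend on the turn rate $\Omega=|V_{,s}|/(LH\sqrt\Sigma)$ and on the superhorizon entropy mass $\mu^2=V_{;ss}+\epsilon H^2\Mp^2R_{\rm fs}+3\Omega^2$. Here the subscript $s$ denotes the direction normal to the trajectory, and $R_{\rm fs}=-2/L^2$. In the orthonormal radial-angular frame the Hessian of $V$ is ${\rm diag}(V_{,\phi\phi},V_{,\phi}/L)$. Differentiating the definition of $U$ gives $V_{,\phi\phi}/H^2=(2\epsilon U-U_{,N})/v$. Therefore
\begin{equation}
\frac{\Omega}{H}=\frac{hU}{\Sigma}\,,\qquad
\frac{\mu^2}{H^2}=\frac{h^2(2\epsilon U-U_{,N})+v^3U}{v\Sigma}-\Sigma+\frac{3\Omega^2}{H^2}\,.
\label{Omegamu}
\end{equation}

\subsection{Background dynamics}

\subsubsection{Background with constant $\epsilon$}

For $V=V_0e^{\lambda\phi/\Mp}$, Eqs.~(\ref{bg}) and (\ref{Omegamu}) together with $V=(3-\epsilon)\Mp^2H^2$ admit the scaling solution \cite{MM,CRS}
\begin{equation}
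\epsilon=\frac{3\lambda L}{2\Mp+\lambda L}\,,\qquad h^2=\frac{2\epsilon\Mp^2}{L^2}-(3-\epsilon)^2\,,\qquad
\Omega=hH\,,\qquad\mu^2=\frac{6h^2H^2}{3-\epsilon}\,.
\end{equation}

\subsubsection{Background with slowly varying $\epsilon$}

For a general potential we count $\epsilon$ and $\kappa$ as first order and their $N$-derivatives as second order, at fixed $h>0$. If $h$ is small this requires $|\kappa|\ll h^2$. To first order, $U=\Sigma-3\kappa$ and $U_{,N}=2h^2\kappa$, so that
\begin{equation}
\eta=\frac{2h^2\kappa}{h^2+9}\,,\qquad
\frac{\Omega}{H}=h\left(1-\frac{3\kappa}{h^2+9}\right),\qquad
\frac{\mu^2}{H^2}=2h^2\left(1+\frac{\epsilon}{3}\right)-\frac{2h^4+54h^2+81}{3(h^2+9)}\,\kappa\,.
\label{slowbg}
\end{equation}
To the same order, $h$ is related to the potential by $h^2=(3-\epsilon)\Mp^2V_{,\phi}/(LV)-9+6\epsilon-3\kappa$.

\subsubsection{Background with a modulated potential}

Finally, we take $\epsilon\to0$ at fixed $h$ and add a small modulation $\delta V_{,\phi}/V_{,\phi}\propto e^{s\phi/(3L)}\propto a^{-s}$. The exponent $s$ is imaginary and may have any magnitude. Linearizing Eqs.~(\ref{bg}) and (\ref{Omegamu}) with $X\equiv\delta h/h$ and $\delta v=-sX$, we find
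\begin{gather}
X=\frac{h^2+9}{s^2-3s+2h^2}\,\frac{\delta V_{,\phi}}{V_{,\phi}}\,,\qquad
\delta\ln\epsilon=\frac{2(h^2-3s)}{h^2+9}X\,,\qquad
\frac{\delta\Omega}{H}=h\left[1+\frac{s(s+3)}{h^2+9}\right]X\,,\nonumber\\
\frac{\delta\mu^2}{H^2}=\left[4h^2+s\,\frac{h^2(s^2-3s+2h^2)+9(2h^2+3)(s+3)}{3(h^2+9)}\right]X\,.
\label{featurebg}
\end{gather}

\section{Duality of the linear perturbations}
\label{sec:pert}

This section applies to any minimally coupled two-field sigma model.

\subsection{Second-order action and power spectrum}

The comoving curvature perturbation $\mathcal R$ and the entropy perturbation $Q_s$ have the action \cite{GNvT,LRP}
\begin{equation}
S^{(2)}=\frac12\int d\tau d^3x\left\{z^2\left(\partial_\tau\mathcal R-\frac{\Lambda aQ_s}{z}\right)^2-z^2(\partial_i\mathcal R)^2
+a^2\left[(\partial_\tau Q_s)^2-(\partial_iQ_s)^2-a^2\mu^2Q_s^2\right]\right\},
\end{equation}
where $z=a\Mp\sqrt{2\epsilon}$ and $\Lambda=2a\Omega$. We write $\xi=-\tau$, so that late times correspond to $\xi\to0$, and denote $d/d\xi$ by a prime. Following Ref.~\cite{PuttiRoest}, we use the momentum $\Pi$ conjugate to $\mathcal R$ as a coordinate. It obeys $\partial_\tau\Pi=-k^2z^2\mathcal R$, and the canonically normalized doublet $u=(\Pi/(kz),-aQ_s)^T$ satisfies
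\begin{equation}
u''+k^2u=\left[{\rm diag}\left(\frac{f_1''}{f_1},\frac{f_2''}{f_2}\right)+k\Lambda\sigma\right]u\,,\qquad
\sigma\equiv\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\label{second}
\end{equation}
Here $f_1=1/z$, and $f_2$ is a nowhere vanishing, possibly complex, solution of $f_2''/f_2=a''/a-a^2\mu^2$. With $\cD={\rm diag}(f_1'/f_1,f_2'/f_2)$, Eq.~(\ref{second}) is equivalent to
\begin{equation}
u'=\cD u+kp\,,\qquad p'=-\cD p-ku+\Lambda\sigma u\,,
\label{first}
\end{equation}
and the curvature perturbation is $\mathcal R=f_1p_1$.

We call the triple $(f_1,f_2,\Lambda)$ a background and describe it by
\begin{equation}
D_i\equiv\frac{\xi f_i'}{f_i}\,,\qquad b\equiv\frac{D_1+D_2}{2}\,,\qquad c\equiv\frac{1+D_1-D_2}{2}\,,\qquad
\nu\equiv b+c\,,\qquad y\equiv\frac{\xi\Lambda}{2}\,,
\end{equation}
regarded as functions of $T\equiv\ln(k\xi)$. We assume that these functions and their $T$-derivatives are bounded, and that ${\rm Re}\,b$ and ${\rm Re}\,c$ exceed a positive constant at late times. The last condition makes $f_1f_2$ and $\xi f_1/f_2$ decay, so that $\mathcal R$ freezes. A background with constant $b$, $c$ and $y$ will be called scaling. For power-law inflation, $\nu=3/2+\epsilon/(1-\epsilon)$ and $4bc=\xi^2a^2\mu^2$, and the condition is simply $\mu^2>0$.

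The spectrum is determined by a single solution $(u,p)=(F,P)$ of Eq.~(\ref{first}), defined by
\begin{equation}
F_i=f_i\left(\delta_{i1}+k\int_0^\xi\frac{P_i}{f_i}\,d\xi\right),\qquad
P_i=\frac{1}{f_i}\int_0^\xi f_i\left(\Lambda\sigma F-kF\right)_i\,d\xi\,.
\label{volterra}
\end{equation}
These equations can be solved by iteration, which at late times gives
\begin{equation}
F_1=f_1\left[1+O(\xi^2)\right],\qquad F_2,\,P_1=O(\xi f_1)\,,\qquad P_2=f_1\left[w+O(\xi^2)\right],\qquad
w\equiv\frac{1}{f_1f_2}\int_0^\xi\Lambda f_1f_2\,d\xi\,.
\label{late}
\end{equation}
The two free entropy modes are larger than $\xi f_1$ at late times. Hence $F$ is the only solution of Eq.~(\ref{second}) with $F_1/f_1\to1$ and $F_2=O(\xi f_1)$. In particular, it is real and independent of the choice of $f_2$.

For any solution $(u,p)$, the combination $F^Tp-P^Tu$ is conserved. As $\xi\to0$ only the term $F_1p_1$ survives, so this combination equals the final value of $\mathcal R$. We evaluate it instead as $\xi\to\infty$, where the Bunch--Davies vacuum gives each $u_i$ and $p_i$ the variance $1/(2k)$ with no symmetrized cross-correlations. This yields
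\begin{equation}
\PR[f_1,f_2,\Lambda]=\frac{k^2E}{4\pi^2}\,,\qquad E\equiv\lim_{\xi\to\infty}\left(F^TF+P^TP\right).
\label{PE}
\end{equation}
The limit exists because $F^TF+P^TP+(2F^T\cD P-\Lambda F^T\sigma F)/k$ has a derivative of relative order $\xi^{-2}$. For complex backgrounds we use Eq.~(\ref{PE}), without complex conjugation, as a definition. We write $\mathcal P_0[f_1]$ for the single-field spectrum obtained at $\Lambda=0$, and define the logarithmic enhancement
\begin{equation}
\cG\equiv\ln\left(\PR/\mathcal P_0[f_1]\right).
\end{equation}

\subsection{Duality between time-dependent backgrounds}

The function $w$ in Eq.~(\ref{late}) is independent of $k$ and satisfies $w'+w\,{\rm tr}\,\cD=\Lambda$. Using this equation and $\sigma\cD+\cD\sigma=\sigma\,{\rm tr}\,\cD$, we obtain from Eq.~(\ref{first})
\begin{align}
(w\sigma u-p)'&=-\cD(w\sigma u-p)+k(u+w\sigma p)\,,\nonumber\\
(u+w\sigma p)'&=\cD(u+w\sigma p)-k(w\sigma u-p)+\Lambda\sigma(w\sigma u-p)+2w'\sigma p\,.
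\label{identities}
\end{align}
We now put $\theta\equiv\arctan w$ and $\ell\equiv\frac12\ln(1+w^2)$, and rotate the phase space by
\begin{equation}
\tilde u=\sin\theta\,\sigma u-\cos\theta\,p\,,\qquad\tilde p=\cos\theta\,u+\sin\theta\,\sigma p\,.
\label{rotation}
\end{equation}
This preserves $u^Tu+p^Tp$. Substituting $p=\sin\theta\,\sigma\tilde p-\cos\theta\,\tilde u$ into the last term of Eq.~(\ref{identities}), we find
\begin{equation}
\tilde u'=-(\cD+\ell')\tilde u+k\tilde p\,,\qquad
\tilde p'=(\cD+\ell')\tilde p-k\tilde u+(\Lambda-2\theta')\sigma\tilde u\,.
\label{rotated}
\end{equation}
This is again Eq.~(\ref{first}), with $f_i$ replaced by $e^{-\ell}/f_i$ and $\Lambda$ by $\Lambda-2\theta'$.

Next, let $\hat f\equiv f_1e^{\ell}$. Equation (\ref{second}) for $\tilde u$ is unchanged when $1/\hat f$ is replaced by a second solution of the same zero-mode equation \cite{Wands}. We therefore define the dual background by
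\begin{equation}
f_1^+=\frac{1}{\hat f}\int_0^\xi\hat f^2\,d\xi\,,\qquad f_2^+=\frac{e^{-\ell}}{f_2}\,,\qquad\Lambda^+=\Lambda-2\theta'\,.
\label{dual}
\end{equation}
We require that $\sin\theta$ and $\cos\theta$ are bounded, which is automatic for real $f_2$, and that the dual background also satisfies the assumptions above. Both requirements hold sufficiently near any scaling background.

It remains to follow the solution $F$ through the map. Equations (\ref{late}) and (\ref{rotation}) give
\begin{equation}
\tilde F_2=\cos\theta\,(wF_1-P_2)=O(\xi^2f_1)=O(\xi f_1^+)\,,\qquad\tilde P_1=\hat f\left[1+O(\xi^2)\right].
\end{equation}
Equation (\ref{rotated}) gives $(\hat f\tilde F_1)'=k\hat f\tilde P_1$, and $\hat f\tilde F_1\to0$ at late times. Thus $\tilde F_1/f_1^+\to k$, and uniqueness implies $\tilde F=kF^+$. The replacement of $1/\hat f$ by $f_1^+$ shifts $\tilde P_1$ only by $O(\tilde F_1/\xi)$, which does not affect $E$. We conclude that, for every $k$,
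\begin{equation}
\boxed{\;\PR[f_1,f_2,\Lambda]=k^2\,\PR[f_1^+,f_2^+,\Lambda^+]\;}\,.
\label{duality}
\end{equation}
No expansion in the turn rate or in time derivatives has been made.

As an example, take real constants $D_1,D_2,y$ with $b,c>0$, and set
\begin{equation}
\tan\theta=\frac yb+\left(\frac{\xi}{\xi_0}\right)^{2b},\qquad f_i=\xi^{D_i}\cos\theta\,,\qquad\Lambda=\frac{2y}{\xi}+2\theta'\,.
\end{equation}
Substitution shows that $w=\tan\theta$, so the dual is a scaling background independent of $\xi_0$. Around $\xi_0$ the functions $f_i$ change slope and the trajectory turns through an additional angle $\pi/2-\arctan(y/b)$. Nevertheless, the spectrum is an exact power law.

Applied to the unmixed background $(\hat f,f_2,0)$, Eq.~(\ref{duality}) reads $\mathcal P_0[\hat f]=k^2\mathcal P_0[f_1^+]$. Combining the two relations and iterating $M$ times, we obtain
\begin{equation}
\cG=\sum_{n=0}^{M-1}\ln\frac{\mathcal P_0[f_1^{(n)}e^{\ell_n}]}{\mathcal P_0[f_1^{(n)}]}+\cG^{(M)}\,,
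\label{chain}
\end{equation}
where $n$ labels the successive duals. Apart from the remainder, only single-field spectra appear.

For a scaling background, $w=y/b$ and the duality acts as $(b,c,y)\to(c,b+1,y)$. After $n$ steps, $\nu$ has become $\nu+n$ and $b$ has become $B_n$, where
\begin{equation}
B_{2j}=b+j\,,\qquad B_{2j+1}=c+j\,,\qquad\theta_n=\arctan\frac{y}{B_n}\,,\qquad\ell_n=\frac12\ln\left(1+\frac{y^2}{B_n^2}\right).
\end{equation}
Appendix~\ref{app:rem} shows that the remainder vanishes as $M\to\infty$ through even values. Hence
\begin{equation}
\cG=2\sum_{n=0}^\infty\ell_n=\Phi(b)+\Phi(c)\,,\qquad
\Phi(B)\equiv\sum_{j=0}^\infty\ln\left[1+\frac{y^2}{(B+j)^2}\right]=\ln\frac{\Gamma(B)^2}{\Gamma(B+iy)\Gamma(B-iy)}\,.
\label{known}
\end{equation}
This is the known result of Refs.~\cite{HMPS,PuttiRoest}, and it is the zeroth order of what follows.

\subsection{Response to the time dependence of the background}

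We perturb a scaling background with $\nu>1$ by amounts proportional to $(k\xi)^s$. From now on $\delta b$, $\delta c$, $\delta y$ and similar symbols denote the values at $k\xi=1$. General perturbations follow by Fourier superposition over imaginary $s$.

We first need the single-field response. With $x=k\xi$ and $\alpha=\nu-1$, the unperturbed solution is proportional to $\sqrt x\,J_\alpha(x)$, and $\xi^2f_1''/f_1$ changes by $s(2\alpha+s)x^s\,\delta\ln f_1$. First-order perturbation theory gives
\begin{equation}
\delta\ln\mathcal P_0=-\pi s(2\alpha+s)\,\delta\ln f_1\int_0^\infty x^{s-1}J_\alpha Y_\alpha\,dx=2\rho(\nu,s)\,\delta\ln f_1\,,
\label{single}
\end{equation}
where
\begin{equation}
\rho(\nu,s)=\frac{\sqrt\pi\,\Gamma(1+\frac s2)\,\Gamma(\nu+\frac s2)}{\Gamma(\frac12+\frac s2)\,\Gamma(\nu-\frac s2)}
=1+\left[\psi(\nu)+\ln2\right]s+\left\{\left[\psi(\nu)+\ln2\right]^2-\frac{\pi^2}{12}\right\}\frac{s^2}{2}+\cdots
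\label{rho}
\end{equation}
and $\psi$ is the digamma function. The integral is evaluated for $0<{\rm Re}\,s<1$ and continued analytically. For $\nu=3/2$, Eq.~(\ref{single}) is the general slow-roll formula \cite{Stewart} in Mellin space.

Next we linearize Eq.~(\ref{dual}). The equation for $w$ reads $\partial_Tw+2bw=2y$, and the dual quantities obey
\begin{equation}
\delta D_1^+=\frac{2\nu-s}{2\nu+s}\,(\delta D_1+s\,\delta\ell)\,,\qquad\delta D_2^+=-\delta D_2-s\,\delta\ell\,,\qquad\delta y^+=\delta y-s\,\delta\theta\,.
\end{equation}
Starting from $(\delta b_0,\delta c_0,\delta y_0)=(\delta b,\delta c,\delta y)$, the whole chain is therefore generated by the rational recursion
\begin{gather}
\delta\theta_n=\frac{2B_n}{2B_n+s}\,\frac{B_n\,\delta y_n-y\,\delta b_n}{B_n^2+y^2}\,,\qquad
\delta\ell_n=\frac{y}{B_n}\,\delta\theta_n\,,\qquad
e_n\equiv\frac{s\,(\delta b_n+\delta c_n+s\,\delta\ell_n)}{2(\nu+n)+s}\,,\nonumber\\
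\delta b_{n+1}=\delta c_n-e_n\,,\qquad\delta c_{n+1}=\delta b_n+s\,\delta\ell_n-e_n\,,\qquad\delta y_{n+1}=\delta y_n-s\,\delta\theta_n\,.
\label{recursion}
\end{gather}

At large $n$, one step multiplies $(\delta D_1,\delta D_2,\delta y)$ by ${\rm diag}(1-s/n,\,-1,\,1-2s/n)+O(n^{-2})$. For imaginary $s$ the perturbations thus stay bounded, and Appendix~\ref{app:rem} shows that $\delta\cG^{(M)}\to0$ for $s\neq0$. Equations (\ref{chain}) and (\ref{single}) then give
\begin{equation}
\boxed{\;\delta\ln\PR=2\rho(\nu,s)\,\delta\ln f_1+2\sum_{n=0}^\infty\rho(\nu+n,s)\,\delta\ell_n\;}\,.
\label{response}
\end{equation}
This is the exact first variation of the spectrum, for any turn rate, entropy mass and frequency.

The formula extends to a strip around the imaginary $s$ axis, including $s=0$. Indeed, the terms of the series are $O(n^{-2+|{\rm Re}\,s|})$, locally uniformly in $s$, so the sum is analytic in such a strip. The left-hand side is also analytic there. This is because the integrals in Eq.~(\ref{volterra}) and the limit in Eq.~(\ref{PE}) converge with a power of $\xi$ to spare, and tolerate a factor $\xi^s$ with small ${\rm Re}\,s$.

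\subsection{Slow-varying expansion}

A drift of the parameters that is linear in $T$ is the $s$-derivative of $(k\xi)^s$ at $s=0$. Its effect is therefore the $O(s)$ term of Eq.~(\ref{response}), with $s\,\delta$ replaced by $\partial_T$. To this order, Eq.~(\ref{recursion}) is solved by
\begin{equation}
\delta y_n=\delta y-s\sum_{m<n}\delta\theta_m\,,\qquad
\delta b_n=\delta B_n+s\sum_{\substack{m<n\\ n-m\ {\rm even}}}\delta\ell_m-\frac s2\left[\psi(\nu+n)-\psi(\nu)\right]\delta\nu\,,
\end{equation}
where $\delta B_n$ is $\delta b$ for even $n$ and $\delta c$ for odd $n$. We insert these into
\begin{equation}
\delta\ell_n=\left(1-\frac{s}{2B_n}\right)\left(\frac{\partial\ell_n}{\partial y}\,\delta y_n+\frac{\partial\ell_n}{\partial B_n}\,\delta b_n\right)+O(s^2)
\end{equation}
and exchange the order of the absolutely convergent double sums. By Eq.~(\ref{known}), the inner sums are derivatives of $\Phi$,
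\begin{equation}
\Phi_B(B)=2\psi(B)-\psi(B+iy)-\psi(B-iy)\,,\qquad\Phi_y(B)=-i\left[\psi(B+iy)-\psi(B-iy)\right].
\end{equation}
The first-order correction to $\cG$ is then
\begin{align}
\cB(b,c)=\sum_{n=0}^\infty\biggl\{&\left[2\psi(\nu+n)+2\ln2-\frac{1}{B_n}+\Phi_B(B_n+1)\right]\partial_T\ell_n
-\left[\Phi_y(B_{n+1})+\Phi_y(B_{n+2})\right]\partial_T\theta_n\nonumber\\
&+\frac{y^2\left[\psi(\nu+n)-\psi(\nu)\right]}{B_n(B_n^2+y^2)}\,\partial_T\nu\biggr\}\,,
\label{B}
\end{align}
where
\begin{equation}
\partial_T\theta_n=\frac{B_n\,\partial_Ty-y\,\partial_TB_n}{B_n^2+y^2}\,,\qquad\partial_T\ell_n=\frac{y}{B_n}\,\partial_T\theta_n\,.
\end{equation}
The terms of Eq.~(\ref{B}) are $O(n^{-2}\ln n)$.

Finally, we eliminate $f_2$ in favor of the local quantity
\begin{equation}
\beta^2\equiv\frac14+\xi^2\left(\frac{a''}{a}-a^2\mu^2\right).
\end{equation}
The equation for $f_2$ is $(D_2-\frac12)^2+\partial_TD_2=\beta^2$. To first order it has the two solutions $D_2-\frac12=\pm\beta-\partial_T\beta/(2\beta)$, which must give the same spectrum. Since $\Phi(b)+\Phi(c)$ is even in $D_2-\frac12$, the shift $-\partial_T\beta/(2\beta)$ cancels in their average. We may thus redefine $b,c=(\nu\pm\beta)/2$, with $\nu=\frac12-\xi z'/z$ and $y=\xi a\Omega$, and obtain
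\begin{equation}
\boxed{\;
\ln\PR=\ln\frac{2^{2\nu-1}\Gamma(\nu)^2k^2}{4\pi^3z^2}
+\left\{\left[\psi(\nu)+\ln2\right]^2-\frac{\pi^2}{12}\right\}\partial_T\nu
+\Phi(b)+\Phi(c)+\frac{\cB(b,c)+\cB(c,b)}{2}\;}\,.
\label{general}
\end{equation}
All quantities are evaluated at $k\xi=1$. The neglected terms contain second derivatives of $(\nu,\beta^2,y)$ or products of their first derivatives. Neither $\epsilon$ nor $y$ has to be small. The last term is even in $\beta$ and hence regular at $\beta=0$. For $\beta^2<0$ it equals ${\rm Re}\,\cB(b,c)$.

\section{Curvature perturbations from hyperinflation}
\label{sec:hyper}

For a slowly varying background we have $aH\xi=1+\epsilon$ to first order, and Eq.~(\ref{slowbg}) gives
\begin{equation}
\nu=\frac32+\epsilon+\frac\eta2\,,\qquad y=h\left(1+\epsilon-\frac{3\kappa}{h^2+9}\right),\qquad
bc=\frac{h^2}{2}\left(1+\frac73\epsilon\right)-\frac{2h^4+45h^2+81}{12(h^2+9)}\,\kappa\,.
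\end{equation}
In the rest of this section all functions are evaluated at the zeroth-order values,
\begin{equation}
\nu=\frac32\,,\qquad y=h\,,\qquad b,c=\frac{3\pm\sqrt{9-8h^2}}{4}\,,\qquad G(h)\equiv e^{\Phi(b)+\Phi(c)}\,.
\label{zeroth}
\end{equation}
The partial derivatives of $\Phi(b)+\Phi(c)$ with respect to $\nu$, $bc$ and $y$ are
\begin{equation}
\cG_\nu=\frac{b\,\Phi_B(b)-c\,\Phi_B(c)}{b-c}\,,\qquad
\cG_{bc}=-\frac{\Phi_B(b)-\Phi_B(c)}{b-c}\,,\qquad
\cG_y=\Phi_y(b)+\Phi_y(c)\,.
\end{equation}
At first order, $\partial_T\nu=0$ and $\partial_T=-\kappa h\,d/dh$. We denote by $\cB_h$ the value of $\frac12[\cB(b,c)+\cB(c,b)]$ with $\partial_T$ replaced by $h\,d/dh$ acting on Eq.~(\ref{zeroth}). Then Eq.~(\ref{general}), re-expressed at $k=aH$, becomes
\begin{equation}
\boxed{\;\PR=\frac{H^2}{8\pi^2\Mp^2\epsilon}\,G(h)\,\exp\left[\epsilon\,C_\epsilon(h)+\kappa\,C_\kappa(h)\right]\;}
\label{main}
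\end{equation}
up to second-order terms in the exponent. With $C\equiv2-\gamma_{\rm E}-\ln2$, the coefficients are
\begin{align}
C_\epsilon&=2C-2+\cG_\nu+h\,\cG_y+\frac76h^2\,\cG_{bc}\,,\nonumber\\
C_\kappa&=\frac{1}{h^2+9}\left[h^2(2C+\cG_\nu)-3h\,\cG_y-\frac{2h^4+45h^2+81}{12}\,\cG_{bc}\right]-\cB_h\,.
\end{align}
Since $d\ln k=(1-\epsilon)\,dN$, the spectral index through second order is
\begin{equation}
n_s-1=(1+\epsilon)\left(-2\epsilon-\eta+\kappa h\frac{d\ln G}{dh}\right)
+\epsilon\eta\,C_\epsilon+\kappa_{,N}\,C_\kappa+\kappa h\left(\epsilon\frac{dC_\epsilon}{dh}+\kappa\frac{dC_\kappa}{dh}\right),
\label{ns}
\end{equation}
where $\eta$ and $\kappa$ have their exact definitions. The tensor spectrum is the standard one \cite{SL}, so that
\begin{equation}
r=\frac{16\epsilon}{G(h)}\exp\left[-\epsilon\,(C_\epsilon-2C+2)-\kappa\,C_\kappa\right].
\end{equation}

For $h\gg1$, Stirling's formula gives $\ln G=(2-\sqrt2)\pi h+O(1/h)$, $\cG_y\to2\pi$, $h\,\cG_{bc}\to-\sqrt2\pi$ and $\cG_\nu=O(1)$.\footnote{The enhancement in Eq.~(\ref{fit}) is about twice $G$. At $h=10$ the logarithms are $19.36$ and $18.64$. A factor of two is accounted for by the initial mode of Ref.~\cite{MM}, which has amplitude $1/\sqrt{2k}$ in each of its two components, whereas a normalized mode has $1/\sqrt{4k}$.} In Appendix~\ref{app:check} we find
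\begin{equation}
\frac{\cB_h}{\pi h}=(2-\sqrt2)\ln h+(2+2\sqrt2)\ln(1+\sqrt2)-\left(4+\frac{3}{\sqrt2}\right)\ln2+o(1)\,.
\label{Blarge}
\end{equation}
The terms of Eq.~(\ref{main}) that grow with $h$ are therefore
\begin{equation}
\ln\frac{8\pi^2\Mp^2\epsilon\,\PR}{H^2}\simeq1.840\,h\left[1+0.598\,\epsilon-\kappa\left(\ln h-0.381\right)\right].
\end{equation}
The largest contribution of the drift is $-\kappa\cB_h$, which is missed if horizon-crossing values are inserted into Eq.~(\ref{known}). For $h=10$ and $\kappa=0.01$, Eq.~(\ref{Blarge}) gives $-\kappa\cB_h\simeq-0.43$, which lowers the amplitude by about a third.

For $V\propto\phi^n$ one has $\epsilon=n\eta/2$ with $\eta=3L/\phi>0$ at leading order \cite{MM}. The first-order part of Eq.~(\ref{ns}), which requires only Eq.~(\ref{known}), is then
\begin{equation}
n_s-1=\eta\left[K(h)-n-1\right],\qquad K(h)\equiv\frac{h^2+9}{2h}\,\frac{d\ln G}{dh}\,.
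\end{equation}
At large $h$ we have $K\simeq0.92h$, and the blue tilt found in Ref.~\cite{MM} is recovered. It does not persist for all $h$. Since $G\simeq9/h^2$ for $h\ll1$, the function $K$ becomes negative there, and every $n$ has a range of $h$ in which the tilt is red.

Finally, for the modulated potential of Eq.~(\ref{featurebg}), the oscillating part of the spectrum is given by Eq.~(\ref{response}) with the initial values
\begin{equation}
\delta\ln f_1=-\frac12\delta\ln\epsilon\,,\qquad\delta b+\delta c=s\,\delta\ln f_1\,,\qquad
\delta b-\delta c=-\frac{\delta\mu^2/H^2}{2(b-c)+s}\,,\qquad\delta y=\frac{\delta\Omega}{H}\,,
\end{equation}
evaluated at $k=aH$. This fixes both the amplitude and the phase of the feature, for any frequency and any $h$. The apparent pole at $s=-2(b-c)$ reflects only the choice of $f_2$ and is avoided by exchanging $b$ and $c$.

\section{Conclusions and Discussions}
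\label{sec:concl}

The spectrum of hyperinflation was first obtained as a numerical fit \cite{MM}, and the results of Refs.~\cite{HMPS,PuttiRoest} determine it exactly for an exponential potential. We have extended the analytic treatment to time-dependent backgrounds without expanding in the turn rate.

The basis of the calculation is the exact duality (\ref{duality}). Each application raises the index $\nu$ by one, and at large $\nu$ the mixing no longer affects the spectrum. Summing the steps gives the response (\ref{response}) to an arbitrary small modulation and the next-to-leading-order spectrum (\ref{general}). For hyperinflation these lead to the amplitude (\ref{main}) and the second-order spectral index (\ref{ns}).

Our results are limited to linear perturbation theory, two fields with unit sound speed, and backgrounds on which the curvature perturbation freezes. Equations (\ref{duality}) and (\ref{chain}) are exact, but we have shown that the remainder in Eq.~(\ref{chain}) vanishes only at zeroth and first order around scaling backgrounds. The coefficients in the slow-varying expansion are exact, while the size of the omitted second-order terms has not been bounded. If the remainder also vanishes for large deformations, Eq.~(\ref{chain}) would express the two-field spectrum as an infinite product of single-field spectra. This would be useful for the strong transient turns considered in connection with primordial black holes.

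\appendix

\section{Vanishing of the remainder}
\label{app:rem}

After an even number of steps, the scaling background has the original values of $\beta^2=(b-c)^2$ and $y$, while $\alpha=\nu-1$ is large. We show here that both $\cG$ and $\delta\cG$ are $O(\alpha^{-1/6})$. Primes now denote $d/dx$, and all implied constants are independent of $\alpha$.

With $L_\alpha=\partial_x^2+1-(\alpha^2-\frac14)/x^2$, the equations are
\begin{equation}
{\rm diag}(L_\alpha,L_\beta)\,F=\mathcal VF\,,\qquad\mathcal V=\frac{2y}{x}\sigma+\delta\mathcal V\,.
\end{equation}
For bounded $\delta D_i$ and $\delta y$, and fixed imaginary $s\neq0$, the perturbation has the form
\begin{equation}
\delta\mathcal V_{11}=O(\alpha)\,x^{s-2}\,,\qquad\delta\mathcal V_{22}=O(1)\,x^{s-2}\,,\qquad\delta\mathcal V_{12}=O(1)\,x^{s-1}\,.
\end{equation}
By linearity we may treat its real and imaginary parts separately.

Let $j=\sqrt{\pi x/2}\,J_\alpha$, $g=-\sqrt{\pi x/2}\,Y_\alpha$ and $Z_1=j-ig$, and let $Z_2\sim e^{ix}$ solve $L_\beta Z_2=0$. We use the following standard properties at large $\alpha$ \cite{Watson}. On $0<x\leq\alpha$, the function $g$ is positive and decreasing, and $xJ_\alpha'/J_\alpha$ decreases from $\alpha$ to a value $\gamma$ of order $\alpha^{2/3}$. Both $j(\alpha)$ and $g(\alpha)$ are of order $\alpha^{1/6}$. On $x\geq\alpha$, the function $|Z_1|^2$ is decreasing and is bounded by $x/\sqrt{x^2-\alpha^2}$. The Riccati equation for $xJ_\alpha'/J_\alpha$ and the Wronskian $gj'-g'j=1$ then give
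\begin{equation}
\frac{xJ_\alpha'}{J_\alpha}\geq\sqrt{\alpha^2-x^2}\,,\qquad jg\leq\frac{x}{\sqrt{\alpha^2-x^2}}\qquad(x<\alpha)\,.
\label{besselbounds}
\end{equation}

We define amplitudes by $F_i={\rm Re}(A_iZ_i)$ and $F_i'={\rm Re}(A_iZ_i')$, so that $E=|A(\infty)|^2$. They satisfy
\begin{equation}
A_i'=-i\bar Z_i(\mathcal VF)_i\,,\qquad\left(|A|^2\right)'=-{\rm Im}\sum_{i,l}\mathcal V_{il}Z_iZ_lA_iA_l\,.
\label{amp}
\end{equation}

\subsection{The region $x\leq\alpha$}

The Green's function of $L_\alpha$ for $x_1\leq x$ is $j(x)g(x_1)-g(x)j(x_1)$, which lies between $0$ and $j(x)g(x_1)$. By Eq.~(\ref{besselbounds}), a source $O(j/x)$ in the first channel produces a response $O(xj/\alpha)$. By Eq.~(\ref{amp}), it changes $A_1$ by $O(1)$.

The Green's function of $L_\beta$ is $O[\min(x,1)(x/x_1)^d]$ for some fixed $d$, as is its $x$-derivative for $x\geq1$. Since $j(x_1)\leq(x_1/x)^\gamma j(x)$, a source $O(j/x)$ in the second channel produces a response $O[\min(x,1)\,j/\gamma]$.

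The iteration starting from $F=(j,0)$ therefore contracts by a factor $O(1/\gamma)$, and
\begin{equation}
F_2=O\left(\frac{\min(x,1)\,j}{\gamma}\right),\qquad F_1-j=O\left(\frac{xj}{\alpha\gamma}\right).
\label{inner}
\end{equation}

Let $\delta j$ be the variation of the unmixed solution. The difference $\delta j-x^sj\,\delta\ln f_1$ has the source $2\,\delta D_1\,x^{s-2}(\alpha-xJ_\alpha'/J_\alpha)\,j$, which is $O(j/\alpha)$ by Eq.~(\ref{besselbounds}). Hence $\delta j=O(j)$, and its amplitude at $x=\alpha$ is $O(1)$. Equation (\ref{inner}) now shows that the sources of $\delta F_2$ are $O(j/x)$ and those of $\delta F_1-\delta j$ are $O(j/(\gamma x))$. These variations thus obey Eq.~(\ref{inner}) as well.

It follows that $A(\alpha)$ and $\delta A(\alpha)$ differ from their unmixed values by $O(j(\alpha)/\gamma)=O(\alpha^{-1/2})$.

\subsection{The region $x\geq\alpha$}

The phase of $Z_i$ increases at the rate $|Z_i|^{-2}$. Here $|Z_1|^2=O(\alpha^{1/3})$ is monotonic and $|Z_2|^2=1+O(x^{-2})$. An integration by parts and Eq.~(\ref{amp}) give, respectively,
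\begin{equation}
\int_x^\infty\mathcal V_{il}Z_iZ_l\,dx=O\left(\frac{\alpha^{2/3}}{x}\right),\qquad
\frac{|A'|}{|A|}=O\left(\frac{\alpha^{1/6}}{x}+\frac{\alpha|Z_1|^2}{x^2}\right).
\end{equation}
We also have $\int_\alpha^\infty\alpha|Z_1|^2x^{-2}dx\leq\pi/2$. Integrating the second of Eqs.~(\ref{amp}) by parts, we find that $|A|^2$ changes by a relative amount $O(\alpha^{-1/6})$ between any two points of this region.

This holds for every solution, so the evolution operator is uniformly bounded. Variation of constants then gives $\delta A=O[1+\ln(x/\alpha)]$. The same integration by parts, applied to the variation of Eq.~(\ref{amp}), shows that $\delta|A|^2$ also changes by $O(\alpha^{-1/6})$.

These estimates hold both with and without mixing. Together with the result for $x\leq\alpha$, they show that $\ln E$ and $\delta\ln E$ differ from their unmixed values by $O(\alpha^{-1/6})$, as claimed.

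\section{Limiting cases of the first-order correction}
\label{app:check}

\subsection{Large turn rate}

Let $t=h/\sqrt2$ and $t_\pm=h\pm t$. For $h\to\infty$, Eq.~(\ref{B}) becomes an integral over $m=n/2$, summed over the two branches $B=m\pm it$. With $\partial_T\to h\,\partial_h$, the sums over the branches are
\begin{equation}
\sum\partial_T\ell=\sum_\pm\frac{t_\pm^2}{m^2+t_\pm^2}-\frac{2t^2}{m^2+t^2}\,,\qquad
\sum\partial_T\theta=\sum_\pm\frac{mt_\pm}{m^2+t_\pm^2}\,.
\end{equation}
The coefficients in Eq.~(\ref{B}) become
\begin{equation}
2\psi(\nu+n)+2\ln2\to2\ln4m\,,\qquad\Phi_y(B_{n+1})+\Phi_y(B_{n+2})\to2\sum_\pm\arctan\frac{t_\pm}{m}\,,\qquad\Phi_B\to-2\ell\,.
\end{equation}
The first two give elementary integrals. By scaling, the third gives $-\int\ell^2dB$ along the line ${\rm Im}\,B=t$, which we evaluate by closing the contour around the cut between $it$ and $ih$. The three contributions are
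\begin{equation}
\frac{\cB_h}{\pi}\simeq\left[\sum_\pm t_\pm\ln4t_\pm-2t\ln4t\right]-\sum_{i,l=\pm}t_i\ln\left(1+\frac{t_l}{t_i}\right)-\int_t^h\ln\left(\frac{h^2}{t_1^2}-1\right)dt_1\,,
\end{equation}
and their sum is Eq.~(\ref{Blarge}).

This can be compared with the WKB approximation \cite{BFM}, in which
\begin{equation}
\ln G\simeq2\int_0^{\sqrt2h}W\,\frac{dx}{x}\,,\qquad W^2=h\sqrt{h^2+4x^2}-h^2-x^2\,.
\end{equation}
Letting $h$ drift linearly in $\ln x$ gives $\cB_h\simeq2\int h\,\partial_hW\,\ln x\,dx/x$. With the substitution $\sqrt{1+4x^2/h^2}=2+\cos\varphi$, for which $W=\frac12h\sin\varphi$, this integral equals
\begin{equation}
\pi h\left\{(2-\sqrt2)\ln h-\left(1-\frac{1}{\sqrt2}\right)\ln(16r_0)-\sqrt2\ln\left[(1-r_0)(1-r_0^2)\right]\right\},\qquad r_0=3-2\sqrt2\,.
\end{equation}
This coincides with Eq.~(\ref{Blarge}), including the constant.

\subsection{Heavy entropy perturbation}

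Take $\nu=3/2$ and $b,c=3/4\pm it$ with constant $t\gg1$, and let a small $y$ vary. Then $\cG\simeq y^2/(2t^2)$, which is $-\ln c_s$ for the sound speed $c_s$ of the single-field effective theory. At order $y^2$, Eq.~(\ref{B}) can be written as
\begin{equation}
\cB=y\,\partial_Ty\sum_{n=0}^\infty\frac{1}{B_n^2}\left[2\psi(\nu+n)+2\ln2-\frac{1}{B_n}-2\sum_{m<n}\frac{1}{B_m}\right].
\end{equation}
In the Euler--Maclaurin expansion of its real part, the integral of order $1/t$ vanishes. The endpoint term follows from $\sum_{n<M}\psi(\nu+n)=(\nu+M-1)\psi(\nu+M)-(\nu-1)\psi(\nu)-M$, and gives
\begin{equation}
{\rm Re}\,\cB\simeq(C-2)\,\frac{y\,\partial_Ty}{t^2}=(C-2)\,\frac{d\ln c_s}{dN}\,.
\end{equation}
This is the known first-order correction for a single field with a varying sound speed \cite{Chen}.

\end{document}
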